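\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,array}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\e{\varepsilon}
\def\w{\omega}\def\s{\sigma}
\def\bC{\mathbb C}\def\bP{\mathbb P}\def\bZ{\mathbb Z}
\def\cB{\mathcal B}\def\cO{\mathcal O}\def\cU{\mathcal U}
\def\fg{\mathfrak g}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}
\title[Schur rigidity of homology classes]{Schur rigidity of arbitrary homology classes in rational homogeneous varieties}
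\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call an effective homology class of $X=G/P$ Schur rigid if its multiples are represented only by sums of Schubert varieties. For a single Schubert class in a cominuscule $X$, this property was characterized by Robles--The and Robles. We determine the Schur rigid classes with any number of Schubert terms, in every complex $G/P$. A class is Schur rigid exactly when every sum of at most two of its terms is, and we list the obstructions. We also determine the faces of the effective cone on which irreducible subvarieties have bounded degree.
\end{abstract}
\maketitle

\section{Introduction}

Every effective class in the homology of a complex rational homogeneous variety $X=G/P$ is a nonnegative combination $\xi=\sum a_w\xi_w$ of Schubert classes. So each multiple of $\xi$ is represented by a sum of Schubert varieties. (Throughout, $G$--translates of Schubert varieties are again called Schubert varieties.) If no multiple of $\xi$ has any other effective representative, we call $\xi$ \emph{Schur rigid}. When $X$ is cominuscule and $\xi=\xi_w$ has a single term, Robles \cite[\S4]{Rob}, completing work with The \cite{RT}, proved that $\xi_w$ is Schur rigid if and only if a subspace $\cO_w$ of a Lie algebra cohomology group vanishes.

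In this paper we remove both restrictions: \emph{we classify the Schur rigid classes among all effective classes of all $G/P$}. Schur rigidity depends only on the set of $w$ with $a_w\ne0$, that is, on a face of the effective cone. One might expect the minimal flexible sets to be arbitrarily large. We show that \emph{they have at most two elements}, and that they all come from one short table.

Our main concern is with classes that have several terms. Their rigidity is not decided by that of the individual terms, since a union of Schur rigid Schubert varieties may deform to an irreducible variety. The method is as follows. To an irreducible $Y$ and each term $\xi_w$ of $[Y]$ we attach some incidence divisors. In the absence of obstructions of rank two these divisors are hyperplane sections, and the hyperplanes of \emph{one} well-chosen term already determine $Y$ up to finitely many choices. The problem then becomes one about vectors in fundamental representations. The argument is global, and we make no assertion about local solutions of the differential systems studied in \cite{Rob}.

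\subsection{History}
The subject goes back to Borel and Haefliger \cite{BH}. Walters \cite{Wal} and Bryant \cite{Bry} approached extremal classes of cominuscule varieties through differential systems, and Hong \cite{Ho1,Ho2} brought in Lie algebra cohomology. After \cite{RT,Rob}, Coskun and Robles \cite{CR} showed that every positive multiple of a flexible cominuscule Schubert class has an irreducible representative. Beyond the cominuscule case, Hong and Mok \cite{HM} treated smooth Schubert varieties in Picard number one, Ding and Li \cite{DL} treated Schubert varieties of subdiagram type in higher Picard number, and Liu, Sheshmani and Yau \cite{LSY} gave criteria in types $A$, $B$ and $D$. Those three papers concern one Schubert class at a time. The rigidity of Richardson classes in Grassmannians, which may have several terms, is studied in \cite{Rich}.

Several of our tools are adapted from other work. The incidence divisors are analogues of Chow forms. The induction of Section \ref{S:ind} is a variant of the Tits transforms in \cite{CR}. The varieties of Table \ref{t:models} come from Akhiezer's list \cite{Akh}, and degenerating orbit closures inside them is a method of Brion \cite{Bri}. The local condition in the appendix resembles that of a locally singular hyperplane in incidence geometry \cite{CDP}, and the tangent space computation there is similar in spirit to Jansou's \cite{Jan}.

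\subsection{Contents}
Section \ref{S:statements} states the classification (Theorem \ref{T:main}), the criterion for bounded degree (Theorem \ref{T:bounded}) and their corollaries. Section \ref{S:review} fixes notation. Section \ref{S:flex} constructs the non-Schubert representatives, and Section \ref{S:rigid} proves that there are no further obstructions. The representation theory needed there is in the appendix.

\section{The Schur rigid classes of $G/P$}\label{S:statements}

\subsection{Supports}
Let $G$ be a simply connected complex semisimple group, with maximal torus and Borel subgroup $T\subset B\subset P$. The simple roots $\a_i$, $i\in S$, are numbered as in Bourbaki, and $W$ is the Weyl group. The set of \emph{ascents} of $w\in W$ is
\[
  A(w)=\{i\in S\mid s_iw>w\}=\{i\in S\mid w^{-1}\a_i>0\};
\]
the other nodes are \emph{descents}. We index the class $\xi_w$ of $\overline{BwP/P}$ by the \emph{longest} element $w$ of $wW_P$. The \emph{support} of an effective class $\xi=\sum a_w\xi_w\in H_{2d}(X,\bZ)$ is $\supp\xi=\{w\mid a_w\neq0\}$, and $\supp Y=\supp[Y]$.

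Let $\Sigma\subset W$ consist of elements of equal length. We call $\Sigma$ \emph{rigid} if every irreducible $Y\subset G/B$ with $\supp Y\subset\Sigma$ is a Schubert variety, and \emph{flexible} otherwise.

\begin{lemma}\label{L:supp}
Pullback identifies the irreducible subvarieties of $X$ with support in $\supp\xi$ with those of $G/B$. The class $\xi$ is Schur rigid if and only if $\supp\xi$ is rigid.
\end{lemma}

\begin{proof}
Suppose $Y\subset G/B$ has support in $\supp\xi$. For each simple reflection of $W_P$, the corresponding $\bP^1$--fibration of $G/B$ pushes $[Y]$ forward to zero, so $Y$ is a union of its fibres. Hence $Y$ is a pullback from $X$. Finally, an irreducible subvariety occurs in an effective cycle with class in $\bZ\xi$ if and only if its support lies in $\supp\xi$.
\end{proof}

\subsection{Elementary sets}
Table \ref{t:main} uses the following notation. In type $A_n$ the weights of the standard module are $\e_1,\dots,\e_{n+1}$. In types $B_n$, $C_n$, $D_n$ put $\e_{2n+1-a}=-\e_a$ for $1\le a\le n$. For $x\in W$ define $p_j$ by $x^{-1}\e_j=\e_{p_j}$. In types $B_n$ and $C_n$ put $\Lambda=\{p_1,\dots,p_n\}$, and let $c=c(\Lambda)$ be the largest element of $[1,2n]\setminus\Lambda$. If $n<c<2n$, let $a(\Lambda)$ be the largest element of $\Lambda$ below $c$, and let $\Lambda'$ be obtained from $\Lambda$ by replacing $c+1$ and $2n+1-c$ with $c$ and $2n-c$.

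Below the first two rows, $n\geq3$, and we consider only those $x$ whose ascents lie in the set shown. Such an $x$ is determined by its label.

\begin{table}[ht]
\caption{The obstructions to Schur rigidity.}\label{t:main}
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|>{\raggedright\arraybackslash}p{8.2cm}|}
\hline
 & type & $A(x)\subset$ & label & set\\ \hline\hline
(R1) & rank 2 & & & $\{x\}$, with $\ell(x)\ge2$ and $x$ not the longest element\\
(R2) & rank 2 & & & $\{s_1,s_2\}$\\ \hline
(A1) & $A_n$ & $\{1,n\}$ & $(p_1,p_{n+1})$ & $\{(a,b)\}$, $2\le b<a\le n$\\
(A2) & & & & $\{(a-1,a),\,(a,a+1)\}$, $2\le a\le n$\\ \hline
(B) & $B_n$ & $\{1,n\}$ & $(p_1,\Lambda)$ & $\{(b,\Lambda)\}$, $n\le b<\max\Lambda$\\ \hline
(C1) & $C_n$ & $\{1,2\}$ & $(p_1,p_2)$ & $\{(a,b)\}$, $a+b>2n+1$, $b<2n$, $(a,b)\ne(2n,2n-1)$\\
(C2) & & & & $\{(n+1,n-1)\}$\\
(C3) & & & & $\{(a-1,b),\,(a,b-1)\}$, $a+b=2n+1$, $a\notin\{1,n,n+1,2n\}$; and $\{(n-1,n+1),\,(n,n-1)\}$\\ \hline
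(C4) & $C_n$ & $\{1,n\}$ & $(p_1,\Lambda)$ & $\{(b,\Lambda)\}$, $n<c(\Lambda)<b<2n$\\
(C5) & & & & $\{(a(\Lambda),\Lambda),\,(c(\Lambda),\Lambda')\}$, $n<c(\Lambda)<2n$\\ \hline
(D1) & $D_n$ & $\{1\}$ & $p_1$ & $\{b\}$, $n+1<b<2n$\\
(D2) & & & & $\{n,\,n+1\}$\\ \hline
(F) & $F_4$ & $\{4\}$ & $x^{-1}\w_4$ & $\{\mu\}$, with $\mu\neq-\w_4$ a negative or simple short root\\ \hline
\end{tabular}
\end{table}

\begin{definition}
An \emph{elementary set} is a subset $\Sigma_0z\subset W$, where $J\subset S$, the element $z$ is the shortest in its coset $W_Jz$, and $\Sigma_0\subset W_J$ is listed in Table \ref{t:main} for the type of $J$. Rank two includes $A_1\times A_1$, we count $A_3$ also as $D_3$, and every Bourbaki numbering of $J$ is allowed.
\end{definition}

Some elementary sets contain others; we have not tried to remove this redundancy.

\subsection{The classification}

\begin{theorem}[Schur rigidity]\label{T:main}
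An effective class $\xi\in H_{2d}(G/P,\bZ)$ is Schur rigid if and only if $\supp\xi$ contains no elementary set.
\end{theorem}

\begin{theorem}[Bounded degree]\label{T:bounded}
The irreducible subvarieties of $G/P$ with support in $\supp\xi$ have bounded degree if and only if $\supp\xi$ contains no elementary set of kind \emph{(R1)} or \emph{(R2)}.
\end{theorem}

Since elementary sets have at most two elements, we obtain the following.

\begin{corollary}[Two terms suffice]\label{C:pairs}
The class $\xi$ is Schur rigid if and only if $\xi_w+\xi_{w'}$ is Schur rigid for all $w,w'\in\supp\xi$, equal or not.
\end{corollary}

\begin{corollary}[Cominuscule varieties]\label{C:comin}
Let $X$ be cominuscule and $0<d<\dim X$. Then $\xi$ is Schur rigid if and only if $\cO_w=0$ for every term $\xi_w$ of $\xi$, and no two of the corresponding $B$--stable Schubert varieties have a divisor in common.
\end{corollary}

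\begin{proof}
By \cite{RT,Rob}, a single term is Schur rigid if and only if $\cO_w=0$. In Section \ref{S:flex} each elementary pair is realized as the support of an irreducible variety. That variety degenerates to a $B$--stable cycle, which is connected in codimension one. So the two Schubert varieties share a divisor. Conversely, in a cominuscule $X$ all Bruhat covers are left multiplications by simple reflections \cite{Pro}. So two Schubert varieties with a common divisor form a pair of kind (R2).
\end{proof}

\begin{example}
Let $X$ be the variety of isotropic $(n-1)$--planes in an orthogonal $\bC^{2n}$, $n\ge4$. Each of them lies in two maximal isotropic subspaces $F^\pm$. Let $\eta^\pm$ be the class of the locus where $F^\pm$ contains a fixed isotropic line. Both $\eta^+$ and $\eta^-$ are Schur rigid. Their sum is not: its support is (D2), which is the support of the variety of isotropic $(n-1)$--planes in a nondegenerate hyperplane. Nonetheless, by Theorem \ref{T:bounded}, only finitely many classes $a\eta^++b\eta^-$ have irreducible representatives.
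\end{example}

\section{Review}\label{S:review}

\subsection{Notation and background}
From now on we work in $\cB=G/B$. Let $B^-$ be the opposite Borel subgroup, $X_w=\overline{BwB/B}$ and $X^w=\overline{B^-wB/B}$. For an irreducible $Y\subset\cB$, let $I(Y)$ be the Bruhat order ideal generated by $\supp Y$. By Kleiman's transversality theorem \cite{Kl}, a general translate of $X^x$ meets $Y$ if and only if $x\in I(Y)$. In that case every translate does.

We use two standard facts \cite[\S\S2.2, 2.6]{BB}. The first is the lifting property: if $x\le y$, then $\max(x,s_ix)\le\max(y,s_iy)$ and $\min(x,s_ix)\le\min(y,s_iy)$. The second is Deodhar's criterion: a Schubert variety is the intersection of the preimages of its projections to the quotients of $G$ by maximal parabolic subgroups.

Let $\Phi$ be the set of roots, $N_\b$ a root vector, $N_i=N_{\a_i}$ and $u_\b(t)=\exp(tN_\b)$. In the classical types, $E$ is the standard module, with basis vectors $e_a$ of weight $\e_a$. In type $B_n$ we insert a vector $e_0$ of weight zero between $e_n$ and $e_{n+1}$. The span of the basis vectors up to $e_a$ is $E_a$.

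\subsection{Levi subgroups}\label{S:levi}
For $J\subset S$, let $P_J^+\supset B$ and $P_J^-\supset B^-$ be the parabolic subgroups with common Levi factor $L_J$, and let $\cB_J$ be the flag variety of $L_J$. Each $w$ factors as $w_Jz$, with $w_J\in W_J$ and $z$ shortest in $W_Jz$. The orbit $L_JzB/B$ is a copy of $\cB_J$, and there are $L_J$--equivariant affine space bundles
\[
  \rho^\pm:P_J^\pm zB/B\longrightarrow\cB_J .
\]
The preimage under $\rho^+$ of the Schubert cell of $x\in W_J$ is the Schubert cell of $xz$. The same holds for $\rho^-$ and opposite cells.

A set $\Sigma$ contains no elementary set of kind (R1) or (R2) if and only if it satisfies the following condition.
\begin{itemize}
\item[(R)] If $|J|=2$, each coset $W_Jz$ contains at most one $w\in\Sigma$; and if $A(w)$ meets $J$, then $\ell(w_J)\le1$.
\end{itemize}
For instance, in types $B_n$ and $C_n$ with $n\ge3$, an element with $p_3<p_1<p_2$ or $p_2<p_3<p_1$ violates (R) at $J=\{1,2\}$.

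\subsection{Hyperplanes}
A \emph{$j$--line} is a fibre of $G/B^-\to G/P^-_{\{j\}}$. We identify hypersurfaces of $G/B^-$ with their preimages in $G$. A hypersurface has nonnegative degree on the $j$--lines for every $j$, and positive degree for some $j$. It has \emph{type $i$} if these degrees vanish for all $j\ne i$.

Let $V_i$ be the irreducible module with highest weight $\w_i$ and highest weight vector $v_i$. The elements of $\bC\, Gv_i$, and the lines they span, are \emph{extremal}. By the Borel--Weil theorem, the hypersurfaces of type $i$ and degree one are the \emph{hyperplanes}
\[
  \Theta(f)=\{g\in G\mid g^{-1}f\text{ has no component of weight }\w_i\},\qquad f\in\bP V_i .
\]
They are irreducible, and stable under right multiplication by $L_{S\setminus\{i\}}$.

For $A\subset S$ let $\bP_A=\prod_{i\in A}\bP V_i$. Its unique closed orbit $O_A$ is the orbit of $([v_i])_{i\in A}$. For $i\in J$, the weight spaces of $V_i$ with weights in $\w_i+\sum_{j\in J}\bZ\a_j$ form an irreducible $L_J$--module. Let $\pr_J$ be the projection onto it. Then $\Theta(f)\cap L_J$ is the hyperplane of $\pr_Jf$, or all of $L_J$ if $\pr_Jf=0$.

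\section{Flexibility}\label{S:flex}

In this section we prove that elementary sets are flexible.

\subsection{Induction from a Levi subgroup}\label{S:ind}

\begin{lemma}\label{L:ind}
Let $Y_0\subset\cB_J$ be irreducible of class $\sum a_x\xi_x$, and let $z$ be shortest in $W_Jz$. The closure $Y$ of $(\rho^+)^{-1}(Y_0)$ has class $\sum a_x\xi_{xz}$. If $Y$ is a Schubert variety, so is $Y_0$.
\end{lemma}

\begin{proof}
The variety $Y$ is the birational image of the restriction to $Y_0$ of the bundle $P_J^+\times^BX_z\to\cB_J$. So $[Y]$ depends linearly on $[Y_0]$, and $Y=X_{xz}$ when $Y_0=X_x$. This gives the class. The connected centre of $L_J$ preserves $Y$. If $\Stab(Y)$ is parabolic, it therefore contains a Borel subgroup of the centralizer $L_J$ of that torus. This Borel subgroup preserves $Y_0=Y\cap L_JzB/B$.
\end{proof}

So it suffices to treat the sets of Table \ref{t:main} with $J=S$. For (R2) take an irreducible complete intersection curve of large degree. In case (R1), $X_x$ is the preimage of a Schubert variety of positive dimension and codimension in a $G/P$ whose even Betti numbers all equal one. Take the preimage of a general complete intersection of that dimension and large degree. With Lemma \ref{L:ind}, these two constructions also prove the ``only if'' part of Theorem \ref{T:bounded}.

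\subsection{Varieties with two orbits}
Let $M$ be a smooth irreducible projective $G$--variety with two orbits. Let $O$ be the closed one and $o\in O$ its $B$--fixed point. Fix $m\in M\setminus O$, with stabilizer $K$. For an irreducible, closed, $B$--stable $Z\subset M$ not contained in $O$, set
\[
  Y_Z=\{gB\in\cB\mid g^{-1}m\in Z\},\qquad
  \Sigma(Z)=\text{the maximal elements of }\{w\in W\mid w^{-1}o\in Z\}.
\]
Thus $\Sigma(Z)$ indexes the components $\overline{Bw^{-1}o}$ of $Z\cap O$.

\begin{lemma}\label{L:YZ}
Every irreducible $K^\circ$--stable subvariety of $\cB$ is a component of some $Y_Z$. The variety $Y_Z$ has pure codimension $\codim_MZ$. If $Z$ meets $O$ properly, every component of $Y_Z$ has support $\Sigma(Z)$.
\end{lemma}

\begin{proof}
Given $Y$, let $Z$ be the closure of $\{g^{-1}m\mid gB\in Y\}$. Then $Y_Z=KY$, which proves the first claim. Now consider the irreducible variety $G\times^BZ\subset\cB\times M$. Its fibre over $m$ is $Y_Z$. So $Y_Z$ has the stated codimension and $K$ permutes its components transitively. The fibre over $o$ is $\bigcup_{w\in\Sigma(Z)}X_w$. If $Z$ meets $O$ properly, the family is equidimensional over the smooth variety $M$. The two fibres, taken with suitable positive multiplicities, are then homologous.
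\end{proof}

In the cases of Table \ref{t:models} the closed orbit is a divisor, so every $Z$ meets it properly. There $F_a\subset E$ denotes a subspace of dimension $a$.

\begin{table}[ht]
\caption{Two-orbit varieties whose closed orbit is a divisor ($n\ge3$).}\label{t:models}
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|c|c|}
\hline
$G$ & $M$ & $O$ & $K\supset$ & $A_0$\\ \hline\hline
$A_n$ & all pairs $(F_1,F_n)$ & $F_1\subset F_n$ & $\mathrm{SL}_n$ & $\{1,n\}$\\
$B_n$ & $(F_1,F_n)$ with $F_n$ isotropic, $F_1\subset F_n^\perp$ & $F_1\subset F_n$ & $\mathrm{SL}_n$ & $\{1\}$\\
$C_n$ & all flags $F_1\subset F_2$ & $F_2$ isotropic & $\mathrm{Sp}_{2n-2}$ & $\{2\}$\\
$D_n$ & $\bP E$ & quadric & $\mathrm{Spin}_{2n-1}$ & $\{1\}$\\
$F_4$ & the Cayley plane & hyperplane section & $\mathrm{Spin}_9$ & $\{4\}$\\
$B_3$ & $\bP V_3=\bP^7$ & quadric & $G_2$ & $\{3\}$\\ \hline
\end{tabular}
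\end{table}

\begin{proposition}\label{P:models}
\emph{(a)} Each set in the rows \emph{(A1), (A2), (B), (C1)--(C3), (D1), (D2), (F)} equals $\Sigma(Z)$ for some $Z$ in a variety of Table \ref{t:models}, and is flexible.

\emph{(b)} Let $Z$ lie in a variety of Table \ref{t:models}. If some $w\in\Sigma(Z)$ has $A(w)\supset A_0$, then $\Sigma(Z)$ contains an elementary set.
\end{proposition}

\begin{proof}
A generic dominant one-parameter subgroup of $T$ has finitely many fixed points on $M$, and so decomposes $M$ into attracting cells. We claim that $Z$ is the closure of a cell. Let $C$ be the cell containing the generic point of $Z$, and $m_0\in Z$ its fixed point. If $m_0\notin O$, then $T_{m_0}M=\fg\cdot m_0$, so $Bm_0$ is open in $C$. If $m_0\in O$, then $Bm_0=C\cap O$ has codimension at most one in $C$, and its closure is strictly contained in $Z$. In both cases $Z=\overline C$.

The components of $Z\cap O$ are therefore the divisors of $Z$ that lie in $O\setminus C$, together with $\overline{Bm_0}$ if $m_0\in O$. Except in the second row, $M$ is homogeneous under a larger group and the cells are its Schubert cells. We go through the rows.

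\emph{Type $A_n$.} Here $Z=\{F_1\subset E_a,\ E_{b-1}\subset F_n\}$, and $Z\not\subset O$ means $b\le a$. If $b<a$, then $\Sigma(Z)=\{(a,b)\}$, and both $1$ and $n$ are ascents exactly in case (A1). If $b=a$, we get (A2) for $2\le a\le n$. For $a=1$ or $n+1$ we get one element, which has only one ascent.

\emph{Type $C_n$.} Let $m_0=(\langle e_a\rangle\subset\langle e_a,e_b\rangle)$. Then $Z\not\subset O$ means $a+b\ge2n+1$. If $a+b>2n+1$, then $\Sigma(Z)=\{(a,b)\}$, and $2$ is an ascent exactly in case (C1). If $a+b=2n+1$, we get (C2) for $a=n+1$, and (C3) for $a\notin\{1,n+1,2n\}$. For $a=1$ we get $(1,2n-1)$, for which $2$ is a descent. For $a=2n$ we get $(2n-1,1)$, which has $p_2<p_3<p_1$ and violates (R).

\emph{Type $D_n$.} Here $Z=\bP E_b$ with $b>n$. We get (D2) for $b=n+1$, the longest element for $b=2n$, and (D1) otherwise.

\emph{Type $F_4$.} The weights of the $27$ fixed points are the $24$ short roots, which give the fixed points of $O$, and zero three times. The cell of weight $\mu$ has dimension $8-\mathrm{ht}(\mu)$. So $Z\not\subset O$ means $\dim Z\ge8$. If $\dim Z>8$, then $\Sigma(Z)=\{\mu\}$ with $\mu<0$. The three Schubert varieties of dimension $8$ give $\{\a_3\}$, $\{\a_3,\a_4\}$ and $\{\a_4\}$; see the Hasse diagram \cite[Figure 1]{Rob}.

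\emph{The spin module of $B_3$.} Here $Z$ is a linear space of dimension at least four, and it contains the line of weight $\frac12(\e_1-\e_2-\e_3)$. So for some $x\in\Sigma(Z)$ the weight $x^{-1}\w_3$ has at most one plus sign. Under the hypothesis of (b), $x$ is not the longest element, so $A(x)=\{3\}$. Then $x^{-1}$ makes $\a_2$ and $\e_2$ negative, and (R) fails at $J=\{2,3\}$.

\emph{Type $B_n$.} Let $X_\Lambda$ be the Schubert variety of maximal isotropic subspaces whose open cell contains $E_\Lambda=\langle e_\lambda\mid\lambda\in\Lambda\rangle$. By Deodhar's criterion, the Schubert variety of $O$ with label $(b,\Lambda)$ is $O\cap\{F_1\subset E_b,\ F_n\in X_\Lambda\}$. Its dimension is
\begin{equation}\label{E:dim}
  \dim X_\Lambda+|\Lambda\cap[1,b]|-1 .
\end{equation}
Since $Z\not\subset O$, we have $m_0=(\langle e_b\rangle,E_\Lambda)$, where either $n<b\in\Lambda$ or $b=0$. If $b>n$, then $\Sigma(Z)=\{(b,\Lambda)\}$, and $1$ is an ascent exactly in case (B).

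If $b=0$, then $\dim Z=\dim X_\Lambda+|\Lambda\cap[1,n]|$, and $Z\cap O\subset\{F_1\subset E_n,\ F_n\in X_\Lambda\}$. Moreover $Z$ contains $\lim_{t\to\infty}u_{\a_n}(t)m_0=(\langle e_n\rangle,E_{\Lambda^*})$, where $\Lambda^*=(\Lambda\setminus\{n+1\})\cup\{n\}$. By \eqref{E:dim}, $(n,\Lambda^*)\in\Sigma(Z)$, and it is the only element when $n\in\Lambda$. It is of kind (B) unless $\Lambda^*=[1,n]$. In that case \eqref{E:dim} shows that an element of $\Sigma(Z)$ with ascent $1$ must be $(n-1,[1,n-1]\cup\{n+1\})$. This has $p_3<p_1<p_2$ and violates (R).

We have proved (b) and the first assertion of (a). Let $Y$ be a component of $Y_Z$, where $\Sigma(Z)$ is one of the sets in (a). If $\Sigma(Z)$ has two elements, $Y$ is not a Schubert variety. If $\Sigma(Z)=\{w\}$, then $A(w)\supset A_0$. Were $Y$ a translate of $X_w$, the group $K^\circ$ would have a fixed point in $O_{A_0}$. But the subgroups listed in the first five rows have none.
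\end{proof}

\subsection{A line and a maximal isotropic subspace}
Let $G$ have type $B_n$ or $C_n$, and let $M$ be the variety of all pairs of isotropic subspaces $(F_1,F_n)$. It has two orbits, and $O=\{F_1\subset F_n\}$ has codimension $n$. Formula \eqref{E:dim} holds in both types. Also $X_\Lambda$ has codimension $\sum_{\lambda\in\Lambda,\,\lambda\le n}(n+1-\lambda)$.

\begin{lemma}\label{L:product}
Let $Z=\{F_1\subset E_b\}\times X_\Lambda$, where both factors are proper subvarieties; that is, $b<2n$ and $c=c(\Lambda)>n$. Then $Z$ meets $O$ properly if and only if $b\ge c$. In that case $\Sigma(Z)$ is given by the formula in row \emph{(C4)} if $b>c$, and in row \emph{(C5)} if $b=c$. In either type it contains an elementary set.
\end{lemma}

\begin{proof}
The expected dimension of $Z\cap O$ is $\dim X_\Lambda+b-n-1$. Let $b<c$. If $\Lambda$ meets $[1,b]$, then $|\Lambda\cap[1,b]|>b-n$, so $Z\cap O$ is too large by \eqref{E:dim}. If not, replace $\lambda=\min\Lambda\le n$ by $b$, and $2n+1-b$ by $2n+1-\lambda$. This gives a Schubert variety in $Z\cap O$ of dimension $\dim X_\Lambda+b-\lambda$, which is again too large.

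If $b>c$, then $b\in\Lambda$, and $Z\cap O$ is the Schubert variety $(b,\Lambda)$. It has the expected dimension.

If $b=c$, then $Z\cap O$ is a hyperplane section of the Schubert variety $(c+1,\Lambda)$, so it has the expected dimension. Let $(a,\Lambda'')$ be a component, and $r=\dim X_\Lambda-\dim X_{\Lambda''}$. Then $a\le c$ and $|\Lambda''\cap[1,a]|=c-n+r$. Hence $\Lambda''$ omits at least $r$ indices above $c$, and so contains at least $r$ indices below $2n+1-c=\min\Lambda$. If $r\ge2$, the codimension formula gives $\dim X_\Lambda-\dim X_{\Lambda''}>r$, which is absurd. The values $r=0,1$ give the two elements of (C5).

It remains to find an elementary set in type $B_n$. If $b>c$, then $(b,\Lambda)$ is of kind (B). If $b=c<2n-1$, then $(c,\Lambda')$ is of kind (B). If $b=c=2n-1$, then $(a(\Lambda),\Lambda)$ has $p_3<p_1<p_2$.
\end{proof}

By Lemmas \ref{L:YZ} and \ref{L:product}, the pairs (C5) are flexible. In case (C4), write $m=(F_1,F_n)$, and suppose a translate $gX_w$ lies in $Y_Z$. For $i=1,n$, let $R_i$ be the set of isotropic $i$--planes $F$ such that $h^{-1}F$ lies in the corresponding factor of $Z$ for all $hB\in X_w$. It is closed and $B$--stable. It does not contain $s_iE_i$, because $i\in A(w)$ and that factor is the Schubert variety of $w^{-1}E_i$. Hence $R_i=\{E_i\}$. Thus $m=(gE_1,gE_n)\in O$, a contradiction. So every elementary set is flexible.

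\section{Rigidity}\label{S:rigid}

\subsection{Outline of the proof of Theorem \ref{T:main}}
Throughout this section $Y\subset\cB$ is irreducible of dimension $d$, and \emph{its support satisfies} (R). In Section \ref{S:inc} we attach to each $w\in\supp Y$ a point $f_w\in\bP_{A(w)}$. In Section \ref{S:term} we show that, for suitable $w$, the variety $Y$ is a component of a variety defined by $f_w$ alone. In Section \ref{S:end}, induction on the rank and the appendix reduce $f_w$ to a few normal forms. These lead back to the varieties of Section \ref{S:flex}.

\subsection{Incidence divisors}\label{S:inc}
For $x\in W$ let $\Gamma_x=\{(g,y)\in G\times Y\mid y\in gX^x\}$, and let $C_x=C_x(Y)$ be its image in $G$. The variety $\Gamma_x$ is a bundle over $Y$ with fibre $\overline{Bx^{-1}B^-}$. So it is irreducible of dimension $\dim G+d-\ell(x)$. Thus $C_x$ is closed, irreducible and right $B^-$--stable. It decreases as $x$ increases, and $C_x=G$ if and only if $x\in I(Y)$. Directly from the definitions, for $f\in\bP V_i$,
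\begin{equation}\label{E:weights}
  C_x\subset\Theta(f)\iff
  \begin{array}{l}\text{for all $hB\in Y$, the $B$--module generated by $h^{-1}f$}\\
  \text{does not have the weight $x^{-1}\w_i$.}\end{array}
\end{equation}

\begin{lemma}\label{L:div}
\emph{(a)} Let $\ell(u)=d+1$. Then $C_u$ is a hypersurface if and only if $u=s_iw$ for some $w\in\supp Y$ and $i\in A(w)$. In that case $D_{w,i}:=C_u$ has type $i$.

\emph{(b)} If $x\notin I(Y)$ and $x\le s_iw$, then $C_x=D_{w,i}$.
\end{lemma}

\begin{proof}
We have $C_u\neq G$. So $C_u$ is a hypersurface if and only if it meets the general $j$--line for some $j$. Now $P^-_{\{j\}}X^u=X^{\min(u,s_ju)}$. Hence $C_u$ meets the general $j$--line if and only if $s_ju\in\supp Y$. By (R) this happens for at most one $j$. For (b), note that $C_x$ is a proper irreducible subvariety containing $D_{w,i}$.
\end{proof}

For $Y=gX_w$ we have $D_{w,i}=\Theta(gv_i)$, since $\Theta(v_i)$ is the only $B$--stable hypersurface of type $i$.

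\begin{lemma}\label{L:res}
Let $J\subset S$ and $w=w_Jz\in\supp Y$. For general $g\in G$ there are irreducible $Y_1,\dots,Y_r\subset\cB_J$, with $r\ge1$ and $w\in(\supp Y_a)z\subset\supp Y$, such that
\[
  g^{-1}D_{w,i}\cap L_J=\textstyle\bigcup_aD_{w_J,i}(Y_a)\qquad\text{for all }i\in A(w)\cap J .
\]
\end{lemma}

\begin{proof}
Let $\Omega=P_J^-zB/B$, which is open in $X^z$. The intersection $g^{-1}Y\cap\Omega$ has pure dimension $\ell(w_J)$. Let $Y'$ be the closure of its image under $\rho^-$. Take $x\in W_J$ with $\ell(x)=\ell(w_J)$, and a general $l\in L_J$. Then $g^{-1}Y\cap lX^{xz}$ lies in $\Omega$. It maps onto $Y'\cap lX^x$, and this set meets only those components of $Y'$ that have $x$ in their support. Let the $Y_a$ be the components with $w_J$ in their support. The assertions on supports follow.

Since $(\rho^-)^{-1}(X^{s_iw_J})=X^{s_iw}\cap\Omega$, each $D_{w_J,i}(Y_a)$ lies in $g^{-1}D_{w,i}$. Conversely, each component of $g^{-1}D_{w,i}\cap L_J$ has type $i$. So its general point $l'$ lies on the $i$--line through a general $l$. Choose $y\in g^{-1}Y\cap l'X^{s_iw}$. Then $y\in lX^w$, so $y\in\Omega$ and $\rho^-(y)$ lies on some $Y_a$. Hence $l'\in D_{w_J,i}(Y_a)$.
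\end{proof}

\begin{proposition}\label{P:linear}
Each $D_{w,i}$ is a hyperplane $\Theta(f_{w,i})$.
\end{proposition}

\begin{proof}
We must show that the generically finite map $\pi:D_{w,i}/B^-\to G/P^-_{\{i\}}$ has degree one. Let $j\ne i$, and apply Lemma \ref{L:res} with $J=\{i,j\}$. By (R), each $Y_a$ has support $\{1\}$ or $\{s_j\}$. So it is a point or a fibre of a $\bP^1$--fibration of $\cB_J$, and in particular a Schubert variety. Thus $g^{-1}D_{w,i}\cap L_J$ is a union of hyperplanes, each meeting the general $i$--line once. In other words, $\pi$ has trivial monodromy over a general fibre of $G/P^-_{\{i\}}\to G/P^-_{\{i,j\}}$.

Every prime divisor of $G/P^-_{\{i\}}$ has positive degree on the images of the $j$--lines for some $j\ne i$. It then meets a general fibre as above transversally, at general points. So the local monodromy of $\pi$ around every divisor is trivial. As $G/P^-_{\{i\}}$ is smooth and simply connected, the whole monodromy group is trivial. Since $D_{w,i}$ is irreducible, $\pi$ has degree one.
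\end{proof}

Put $f_w=f_w(Y)=(f_{w,i})_{i\in A(w)}\in\bP_{A(w)}$.

\begin{lemma}\label{L:limit}
If $f'\in\overline{Gf_w}$, there is an irreducible $Y'$ with $w\in\supp Y'\subset\supp Y$ and $f_w(Y')=f'$. If $f'\notin O_{A(w)}$, then $Y'$ is not a Schubert variety.
\end{lemma}

\begin{proof}
Choose a curve $g(t)$ with $g(t)f_w\to f'$. Let $Y'$ be a component of the limit cycle of $g(t)Y$ that has $w$ in its support. The condition \eqref{E:weights} with $x=s_iw$ passes to the limit. So $D_{w,i}(Y')=\Theta(f'_i)$.
\end{proof}

\subsection{Terminal elements}\label{S:term}
Call $w\in\supp Y$ \emph{terminal} if there is no descent $k$ of $w$ and no $w'\in\supp Y\setminus\{w\}$ with $s_kw<w'$.

\begin{lemma}\label{L:terminal}
For every $w\in\supp Y$ there is a terminal $w'$ with $A(w)\subset A(w')$ and $f_{w,j}=f_{w',j}$ for all $j\in A(w)$.
\end{lemma}

\begin{proof}
Suppose that $w$ is not terminal, and let $x=s_kw<w'$ be as in the definition. Then $k\in A(w')$, since otherwise lifting gives $w\le w'$.

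Let $j\in A(w)$. By (R) for $J=\{j,k\}$, we have $w_J=s_k$, so $j\in A(x)$; and $s_jx\notin\supp Y$. As $s_jx$ has length $d$, it is not in $I(Y)$. By lifting, $j\in A(w')$, and $s_jx$ lies below both $s_jw$ and $s_jw'$. Lemma \ref{L:div}(b) gives $D_{w,j}=C_{s_jx}=D_{w',j}$. The set of ascents has strictly increased from $w$ to $w'$, so repeating this step leads to a terminal element.
\end{proof}

\begin{proposition}\label{P:key}
Let $w$ be terminal.
\begin{enumerate}
\item[(a)] For every $u>w$, we have $C_u\subset\bigcup_{i\in A(w)}\Theta(f_{w,i})$.
\item[(b)] $Y$ is an irreducible component of
\[
  Y(f_w)=\big\{hB\in\cB\ \big|\ hBu^{-1}B^-\subset\textstyle\bigcup_{i\in A(w)}\Theta(f_{w,i})\ \text{for all }u>w\big\}.
\]
\item[(c)] $\Stab(f_w)^\circ$ preserves $Y$. In particular, if $f_w\in O_{A(w)}$, then $Y$ is a Schubert variety.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\cU=G\setminus\bigcup_i\Theta(f_{w,i})$. Suppose that $u$ covers $w$ and that $C_u$ is a hypersurface. Then $u=s_jw'$ with $w'\in\supp Y$. If $w'\ne w$, lifting shows that $j$ is a descent of $w$ and that $s_jw<w'$. This is impossible, as $w$ is terminal. So $C_u=D_{w,j}$. Therefore $\cU\cap\bigcup_{u>w}C_u$ has codimension at least two in $\cU$. Let $\cU'$ be its complement in $\cU$.

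The map $\Gamma_w\to G$ is proper and surjective. Over $\cU'$ the point $g^{-1}y$ lies in the affine space $B^-wB/B$, so the map is finite over $\cU'$. Let $\phi$ be a coordinate of $g^{-1}y$ in that affine space, viewed as a rational function on $\Gamma_w$. The coefficients of its minimal polynomial over $\bC(G)$ are regular on $\cU'$, hence on $\cU$ by normality. So $\phi$ is bounded over compact subsets of $\cU$. Since $\Gamma_w$ is irreducible, each of its points is a limit of points over $\cU'$. Thus $g^{-1}y\in B^-wB/B$ for all $(g,y)\in\Gamma_w$ with $g\in\cU$. This is (a).

(b) By (a), $Y\subset Y(f_w)$. Let $Y'\supset Y$ be a component of $Y(f_w)$. Then $w\in I(Y')$, while $C_u(Y')\ne G$ for all $u>w$. So $w$ is maximal in $I(Y')$. Hence $\dim Y'=\ell(w)$ and $Y'=Y$.

(c) follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bounded}]
For fixed $w$, the varieties $Y(f)$ are the fibres of a closed subvariety of $\bP_{A(w)}\times\cB$. So their components have bounded degree. Apply Lemma \ref{L:terminal} and Proposition \ref{P:key}(b). The converse was proved in Section \ref{S:ind}.
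\end{proof}

\begin{lemma}\label{L:point}
Let $w$ be terminal, with $1\notin\Theta(f_{w,i})$ for all $i$. Suppose $f_w$ is fixed by $T'=(\ker\s)^\circ$ for a nontrivial character $\s$ of $T$. Then $Y$ contains $wB$, or $u_{-\b}(t)wB$ for some $t$ and a positive root $\b$ proportional to $\s$.
\end{lemma}

\begin{proof}
By Proposition \ref{P:key}(a), the nonempty complete variety $Y\cap X^w$ lies in the affine cell $B^-wB/B$. So it is finite. It is $T'$--stable by Proposition \ref{P:key}(c), so it consists of $T'$--fixed points of the cell. These have the stated form.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{S:end}
By Lemma \ref{L:supp} and Section \ref{S:flex}, it remains to show that a set $\Sigma$ containing no elementary set is rigid. We use induction on the rank. In rank at most two, (R) allows only points, fibres of the $\bP^1$--fibrations, and $\cB$ itself. So let the rank be at least three, and suppose that $Y$ is not a Schubert variety, although $\supp Y\subset\Sigma$.

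Let $w\in\supp Y$ and $J\subsetneq S$. The supports of the varieties $Y_a$ in Lemma \ref{L:res} contain no elementary set. By induction $Y_1=lX_{w_J}$ for some $l\in L_J$. Therefore $\pr_J(g^{-1}f_{w,i})\subset\bC\, lv_i$ for all $i\in A(w)\cap J$. The existence of such an $l$ is a closed condition on $g$. So $f_w$ is locally trivial in the sense of Definition \ref{D:lt}.

Now take $w$ terminal, so that $f_w\notin O_{A(w)}$. By Lemma \ref{L:limit} we may assume that $f=f_w$ has one of the forms (i)--(iv) of Proposition \ref{P:forms}. (The element $w$ stays terminal, since the support can only shrink.) We derive a contradiction in each case.

\smallskip\emph{Case 1: forms \emph{(ii)} and \emph{(iii)}, and form \emph{(i)} in type $A_n$.} Here $\Stab(f)$ contains the group $K^\circ$ of a point $m\notin O$ in a variety of Table \ref{t:models}, and $A(w)\supset A_0$. By Proposition \ref{P:key}(c), $K^\circ$ preserves $Y$. By Lemma \ref{L:YZ}, $\supp Y=\Sigma(Z)$ for some $Z$. By Proposition \ref{P:models}(b), it contains an elementary set.

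\smallskip\emph{Case 2: form \emph{(iv)}.} Here $A(w)=\{k\}$, and $\w=\w_k$ is the highest short root. The root $\mu=w^{-1}\w$ is positive, since otherwise $\{w\}$ is of kind (C1) or (F). Write $f=[v_k+v']$. By Lemma \ref{L:point} we may assume $wB\in Y$. Indeed, if $v'$ has weight $-\a_k$, then $\s=\w+\a_k$ is not proportional to a root. Otherwise $\s=\w$, and translating by $u_{-\w}(t)$ preserves the form of $f$. By Proposition \ref{P:key}(a) and \eqref{E:weights},
\begin{equation}\label{E:forbid}
  \text{the $B$--module generated by $w^{-1}v'$ has no weight $u^{-1}\w$ with $u>w$.}
\end{equation}
If $v'$ has weight $-\a_k$, then $N_\mu w^{-1}v'$ is nonzero, of weight $(s_kw)^{-1}\w$. This contradicts \eqref{E:forbid}. Taking $u=s_\w w$ shows that $v'$ has no component of weight $-\w$. So $v'\ne0$ has weight zero, and $[v']\in\overline{Tf}$. We claim that $[v']$ is fixed by a group $K^\circ$ from the row $C_n$ or $F_4$ of Table \ref{t:models}. Lemma \ref{L:limit} and the argument of Case 1 then give a contradiction.

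In type $C_n$, identify $V_2$ with $\bigwedge^2E$ modulo the invariant line spanned by $\sum_{a\le n} e_a\wedge e_{2n+1-a}$. Write $v'=\sum_{a\le n}t_a\,e_a\wedge e_{2n+1-a}$. Let $n\ge4$, and suppose $t_a\ne t_b$ and $t_{a'}\ne t_{b'}$ for four distinct indices. Then the limit of $u_{\e_a-\e_b}(t)u_{\e_{a'}-\e_{b'}}(t)[v']$ as $t\to\infty$ is conjugate to $[e_1\wedge e_2+e_3\wedge e_4]$. This is not locally trivial, as $J=[1,n-1]$ shows. So all but one of the $t_a$ are equal. Hence $[v']=[e_a\wedge e_{2n+1-a}]$ for some $a$, which proves the claim.

In types $C_3$ and $F_4$ the root $\mu$ is not simple, since otherwise $\{w\}$ is of kind (R1), (C2) or (F). Lower $\mu$ to a simple root $\a$ by successive simple reflections. Each step multiplies $w$ on the right and increases its length. So $\a=u^{-1}\w$ with $u>w$, and \eqref{E:forbid} gives $N_\a w^{-1}v'=0$. The zero weight space has dimension two, and the kernel of $N_\a$ in it is a line. That line is fixed by the subgroup generated by the long root subgroups and those of $\pm\a$. This subgroup is $\mathrm{Sp}_2\times\mathrm{Sp}_4$ or $\mathrm{Spin}_9$, which proves the claim.

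\smallskip\emph{Case 3: form \emph{(i)} in rank $n\le4$.} By Lemma \ref{L:point}, after a translation, $wB\in Y$ and $f=([u_{-\g}(t_1)v_1],[u_{-\g}(t_n)v_n])$ with $t_1\ne t_n$. Write $\g=\b+\b'$ with $\b=\a_1+\a_2$, so that $\b'$ is $\a_3$ or $\a_3+\a_4$. By (R), both $w^{-1}\b$ and $w^{-1}\b'$ are positive. Hence $x\mapsto xw$ preserves the Bruhat order on the dihedral group $\langle s_\b,s_{\b'}\rangle$. Thus $s_\g w\ge s_\b w>w$ and $s_\g w\ge s_{\b'}w>w$.

There is an $h\notin\Theta(f_n)$ with $hwB\in Y$, because $Y$ meets a general translate of $B^-wB/B$. Then $hs_\b\in C_{s_\b w}$. Also $hs_\b\notin\Theta(f_n)$, since $s_\b\in L_{S\setminus\{n\}}$. By Proposition \ref{P:key}(a) and irreducibility, $C_{s_\b w}\subset\Theta(f_1)$. Symmetrically, $C_{s_{\b'}w}\subset\Theta(f_n)$. So $s_\g\in C_{s_\g w}\subset\Theta(f_1)\cap\Theta(f_n)$. But $u_{-\g}(t)v_i$ has a nonzero component of weight $s_\g\w_i$ when $t\neq0$. Hence $t_1=t_n=0$, a contradiction.

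\smallskip\emph{Case 4: form \emph{(i)} in type $B_n$ or $C_n$, $n\ge5$.} After a translation, $f$ is the pair $(F_1,F_n)=(\langle e_{2n}\rangle,E_n)$. The group $K^\circ=\Stab(f)^\circ$ contains $T$, the group $\mathrm{SL}\langle e_2,\dots,e_n\rangle$, and the root subgroups of $\e_2-\e_1$, $\e_2+\e_3$ and, in type $B_n$, $\e_2$. It follows that $F_1$ is the only $K^\circ$--stable line in $E$, that in type $C_n$ there is no $K^\circ$--stable line in $V_2$, and that the only $K^\circ$--stable maximal isotropic subspaces are $F_n$ and $F_1+\langle e_2,\dots,e_n\rangle$.

Let $w'\in\supp Y$ be terminal. Then $f_{w'}$ is $K^\circ$--fixed, locally trivial, and not in the closed orbit. By Proposition \ref{P:forms}, $A(w')$ is $\{1\}$ or $\{1,n\}$ in type $B_n$, and $\{2\}$, $\{1,2\}$ or $\{1,n\}$ in type $C_n$. By Lemma \ref{L:one}, an entry $f_{w',n}$ is extremal. The only possibility is $f_{w'}=f$. By Lemma \ref{L:terminal}, all the incidence divisors of $Y$ are therefore $\Theta(f_1)$ or $\Theta(f_n)$.

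For $j=1,n$ let $Z_j$ be the closure of $\{h^{-1}F_j\mid hB\in Y\}$. It is a Schubert variety, and it is proper by \eqref{E:weights} with $x=s_jw$. Put $Z=Z_1\times Z_n$. Let $x$ be a minimal element of $W\setminus I(Y)$, and $j$ a descent of $x$. Then $s_jx\le w'$ for some $w'\in\supp Y$. By lifting, $j\in A(w')$ and $x\le s_jw'$. So $j\in\{1,n\}$ and $C_x=\Theta(f_j)$, by Lemma \ref{L:div}(b). By \eqref{E:weights}, $x^{-1}o\notin Z$.

Thus the order ideal $\{x\mid x^{-1}o\in Z\}$ lies in $I(Y)$. Since $Y\subset Y_Z$, we obtain
\[
  \codim_O(Z\cap O)\ \ge\ \codim Y\ \ge\ \codim_MZ .
\]
As $M$ is smooth, equality holds throughout. So $Z$ meets $O$ properly and $\Sigma(Z)\subset\supp Y$. By Lemma \ref{L:product}, $\supp Y$ contains an elementary set. This completes the proof of Theorem \ref{T:main}.\qed

\appendix
\section{Locally trivial hyperplanes}\label{S:app}

In this appendix $G$ has rank at least three.

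\begin{definition}\label{D:lt}
A point $f\in\bP_A$ is \emph{locally trivial} if for every $g\in G$ and $J\subsetneq S$ there is an $l\in L_J$ with $\pr_J(g^{-1}f_i)\subset\bC\, lv_i$ for all $i\in A\cap J$.
\end{definition}

The locally trivial points form a closed $G$--stable set containing $O_A$. If $G$ is not simple, this set equals $O_A$: let $J$ run over the components of $S$. So we assume that $G$ is simple. We say that a combination of simple roots is \emph{full} if it involves all of them.

\subsection{One hyperplane}

\begin{lemma}\label{L:one}
If $f\in\bP V_k$ is locally trivial and not extremal, then, up to a diagram automorphism, $(G,k)$ is $(B_n,1)$, $(D_n,1)$, $(B_3,3)$, $(C_n,2)$ or $(F_4,4)$.
\end{lemma}

\begin{proof}
Write $V,\w,v$ for $V_k,\w_k,v_k$. The Zariski tangent space at $v$ to the cone over $\overline{Gf}$ is a $P^+_{S\setminus\{k\}}$--module that strictly contains $\fg v$. By complete reducibility under the Levi factor, it contains a weight vector $\delta\notin\fg v$ with $N_j\delta=0$ for $j\ne k$ and $N_k\delta\in\fg v$. Let $\w-\s$ be the weight of $\delta$.

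For $k\in J\subsetneq S$, local triviality shows that $\pr_J$ maps the tangent space into $\fg v$. So $\s$ is full. As $\delta$ is not a highest weight vector, we may scale it so that $N_k\delta=N_{-\b}v$, where $\b=\s-\a_k$ is a full root.

By Kostant's theorem, the ideal of the cone of extremal vectors is generated by the quadrics that annihilate the Cartan square $V(2\w)\subset S^2V$; see \cite[\S3.5]{BK}. Hence $\fg v=\{y\in V\mid yv\in V(2\w)\}$. So $\delta v$ gives a highest weight vector of $S^2V/V(2\w)$, and $2\w-\s$ is dominant. For a root $\eta$ put $\partial\eta=\{j\mid\eta-\a_j\in\Phi\}$. We have the following constraints.
\begin{enumerate}
\item $(\b,\a_k)\le0$, and $(\s,\a_j)\le0$ for $j\ne k$. This is the dominance of $2\w-\s$.
\item Each $j\in\partial\b$ is equal or adjacent to $k$. Otherwise $0\ne N_jN_{-\b}v=N_kN_j\delta=0$.
\item If $\s$ is a root, then $\partial\s\ne\{k\}$. Otherwise $\delta$ minus a multiple of $N_{-\s}v$ would be a highest weight vector. By (1), there are then two root lengths and $\s$ is short.
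\item If $\s$ is not a root and $j\in\partial\b$, then $j\neq k$, and the coefficient of $\a_k$ in $\b$ is $q=-\langle\a_j,\a_k^\vee\rangle$.
\end{enumerate}
To prove (4), note that by (1) the root $\b$ is orthogonal to $\a_k$ and $\b-\a_k\notin\Phi$. So $N_k^2\delta=0$. The Serre relation $(\mathrm{ad}\,N_k)^{q+1}N_j=0$, applied to $\delta$, now reads $N_k^qN_jN_{-\b}v=0$. The left side is a nonzero multiple of $N_{-\eta}v$, where $\eta=s_k(\b-\a_j)=\b-\a_j-q\a_k$ is a positive root. So $\eta$ does not involve $\a_k$.

\emph{Simply laced types.} Normalize $(\a_k,\a_k)=2$. By (3) and (4), $\s=\sum c_j\a_j$ has $c_k=2$, $(\s,\a_k)=2$ and $(\s,\s)=4$. Thus $\sum_{j\ne k}c_j(\s,\a_j)=0$. Since $\s$ is full, (1) gives $\s=2\w$. So $(\w,\w)=1$, which happens only for $(D_n,1)$, $n\ge3$.

\emph{Type $C_n$.} Every full root has $1\in\partial\b$, so $k\le2$ by (2). All vectors of $V_1$ are extremal, so $k=2$.

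\emph{Type $B_n$, $n\ge4$.} The full roots are $\e_1$, $\e_1+\e_2$ and $\e_1+\e_b$ with $3\le b\le n$. Their sets $\partial$ are $\{1,n\}$, $\{2\}$ and $\{1,b\}$. If $k\ge3$, then (2) gives $k=3$ and $\b=\e_1+\e_2$, contrary to (4). If $k=2$, then (1) and (2) give $\b=\e_1+\e_3$, contrary to (3).

\emph{Type $F_4$.} The full roots, written by their coefficients, are as follows.
\[\small
\begin{array}{c|cccccccccc}
\b&1111&1121&1122&1221&1222&1231&1232&1242&1342&2342\\ \hline
\partial\b&1,4&1,3,4&1,4&2,4&2,4&3&3,4&3&2&1
\end{array}
\]
For $k\ne4$, conditions (1) and (2) leave seven pairs $(k,\b)$. Of these, $(1,1342)$, $(2,1242)$, $(3,1221)$ and $(3,1232)$ violate (3). The pairs $(2,1231)$, $(2,2342)$ and $(3,1342)$ violate (4).

\emph{The case $(B_3,2)$.} Represent $f$ by a skew endomorphism $\varphi$ of $E=\bC^7$. Local triviality for $J=\{2,3\}$ says that $\varphi$ maps isotropic vectors to isotropic vectors. So $\varphi^2$ is a scalar, and the scalar is zero because $\det\varphi=0$. The image of $\varphi$ is then isotropic and of even dimension. Hence it is a plane, and $f$ is extremal.
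\end{proof}

\subsection{Normal forms}

\begin{proposition}\label{P:forms}
Let $f\in\bP_A\setminus O_A$ be locally trivial. Then $\overline{Gf}\setminus O_A$ contains a point $f'$ of one of the following forms.
\begin{enumerate}
\item[(i)] The Dynkin diagram is a chain with ends $A=\{1,n\}$, and $f'=([v_1],[u_{-\g}(1)v_n])$, where $\g=\a_1+\dots+\a_n$.
\item[(ii)] $A=\{k\}$, the pair $(G,k)$ is $(B_n,1)$, $(D_n,1)$ or $(B_3,3)$, and $f'$ lies off the invariant quadric.
\item[(iii)] $G$ has type $B_n$, $A=\{1,n\}$ and $f'=([e_0],[v_n])$; or $G$ has type $C_n$, $A=\{1,2\}$ and $f'=([e_1],[e_1\wedge e_{2n}])$.
\item[(iv)] $A=\{k\}$, the pair $(G,k)$ is $(C_n,2)$ or $(F_4,4)$, and $f'=[v_k+v']$. Here $v'$ either has weight $-\a_k$, or is a sum of vectors of weights $0$ and $-\w_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call two extremal lines \emph{incident} if a Borel subgroup fixes both. Pairwise incident extremal lines are fixed by a common Borel subgroup, because a building is a flag complex \cite{Tits}.

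\smallskip\emph{Step 1. Suppose that some point of $\overline{Gf}\setminus O_A$ has only extremal entries.} Two of them, with indices $i$ and $k$, are not incident. Their relative position is a nontrivial double coset $W_{S\setminus\{i\}}\,x\,W_{S\setminus\{k\}}$; take $x$ shortest. Every reduced word for $x$ begins with $s_i$ and ends with $s_k$. So each letter after the first is preceded by a letter with which it does not commute. Tracing back from the last letter gives a walk from $i$ to $k$ in the diagram. Hence $x\ge x_0:=s_i\cdots s_k$, the product along the path $J$ from $i$ to $k$.

Let $\a_j$ be a shortest simple root in $J$, and write $x_0=y\,s_j\,y'^{-1}$. The elements $y$ and $y'$ commute, and $\g:=yy'\a_j$ is the sum of the simple roots in $J$. So $s_\g=y'x_0y^{-1}$ lies in the double coset of $x_0$. It follows that the orbit closure of our pair contains $([v_i],[u_{-\g}(1)v_k])$. These two lines are not incident for $L_J$, so local triviality forces $J=S$.

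Thus only the two ends of a chain can carry entries that are not incident. A third entry would be incident to both. The two ends lie in different simple factors of its Levi subgroup, so their entries would then be incident. Hence $A=\{i,k\}$, and we have (i).

\smallskip\emph{Step 2. From now on suppose there is no such point.} We find a $T$--stable curve in $\overline{Gf}$ that passes through $o=([v_i])$ and does not lie in $O_A$. The argument is that of Carrell and Peterson \cite{Car}. The point $o$ is attractive in its standard affine chart, and exactly $\dim O_A$ of the $T$--curves through $o$ lie in $O_A$. For each of these, choose a $T$--eigenfunction on the chart that vanishes at $o$ but not on the curve. If there were no other $T$--curve through $o$, the common zero locus of these functions in $\overline{Gf}$ would contain no $T$--curve, and so would equal $\{o\}$. This would give $\dim\overline{Gf}\le\dim O_A$, which is false.

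Let $f'$ be a general point of such a curve. There is a nonnegative combination $\s$ of simple roots such that each $f'_i$ is spanned by $v_i$ plus vectors with weights in $\w_i-\mathbb Q_{>0}\s$. Some entry $f'_k$ is not extremal. By local triviality $\s$ is full, and $(G,k)$ is as in Lemma \ref{L:one}. Put $\w=\w_k$. The nonzero weights of $V_k$ are conjugate to $\w$. So if $\s$ is not proportional to $\w$, then $f'_k=[v_k+v']$ with $v'$ of weight $\nu\ne0,-\w$. In that case $\s$ is not proportional to a root $\b$, since otherwise $f'_k=[u_{-\b}(t)v_k]$ would be extremal. For $(B_n,1)$, $(D_n,1)$ and $(B_3,3)$ every such $\w-\nu$ is a root, so in these cases $\s$ is proportional to $\w$.

\smallskip\emph{Step 3. Suppose $A=\{k\}$.} The three cases just mentioned give (ii). For $(C_n,2)$ and $(F_4,4)$ we have (iv) if $\s$ is proportional to $\w$. Otherwise $(\w,\nu)\le0$, and we may use $W_{S\setminus\{k\}}$ to make $\nu$ dominant for $L_{S\setminus\{k\}}$. If $(\w,\nu)=0$, then $\w-\nu$ is $2\e_2$ or $\e_1+\e_2-\e_3-\e_4$ (the latter for $n\geq4$) in type $C_n$, and $0122$ in type $F_4$. None of these is full. So $(\w,\nu)<0$ and $\nu=-\a_k$, which gives (iv).

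\smallskip\emph{Step 4. Suppose there is an $i\in A\setminus\{k\}$.} Two nodes of one diagram occur in Lemma \ref{L:one} only for $B_3$ and $D_4$. There the direction of $\s$ determines $k$. So all entries of $f'$ other than $f'_k$ are extremal. Thus either $f'_i=[v_i]$, or $f'_i=[u_{-\b}(t)v_i]$ for a root $\b$ proportional to $\s$. Translating by $u_{-\b}(-t)$, we may assume $f'_i=[v_i]$.

Suppose a line of weight $\nu\ne0$ lies in $\overline{Bf'_k}$. It is then the $k$--th entry of a point of $\overline{Bf'}$ whose entries are all extremal. By the assumption of Step 2 it is incident to $[v_i]$. So $\w-\nu$ does not involve $\a_i$.

The lowest weight component of $f'_k$ spans a line in $\overline{Tf'_k}$. Since $\s$ is full, this component has weight zero; call it $v'$. In particular $\w$ is the highest short root. Some $N_jv'$ is nonzero. For any such $j$ the root $\a_j$ is short, and $[N_jv']\in\overline{B[v']}$. Hence $\w-\a_j$ does not involve $\a_i$. So $j=i$, and $\a_i$ is a short simple root with coefficient one in $\w$. This leaves $(B_n,1)$ with $i=n$, and $(C_n,2)$ with $i=1$. In the second case $N_jv'=0$ for all $j\ne1$, so $[v']=[e_1\wedge e_{2n}]$. We have (iii).
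\end{proof}

\end{document}
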